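\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newtheorem*{normagain}{Theorem \ref{norm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}

\title[Fibered classes of augmented links]{On the fibered classes and the Thurston norm of augmented link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all fibered cohomology classes of augmented links, with or without half twists. From the diagram we build a family of graphs and consider the ways of splitting each graph into two spanning trees and one extra edge per crossing circle. A cohomology class gives weights to these splittings, and it is fibered exactly when one of the graphs has a unique lightest splitting. The same weights give a formula for the Thurston norm. It follows that the fiberedness of an oriented augmented link, and the norm of any class, can be found in polynomial time. Gir\~ao's tree criterion for the standard surface of a flat augmented link is a special case.
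\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a link in $S^3$ with exterior $M$. A nonzero class $\phi\in H^1(M;\Z)$ is \textit{fibered} if it is induced by a fibration $M\to S^1$. An orientation of $L$ singles out the class with value $1$ on every meridian, and the oriented link is fibered when this class is. The fibered classes fill the cones over certain open faces of the unit ball of the Thurston norm \cite{Th}.

There are several general tests for fibering, among them those of Stallings \cite{St} and Gabai \cite{Ga}. Lackenby \cite{La} showed that the Thurston norm can be certified in polynomial time, and Baroni \cite{Ba} has recently shown that fiberedness is in NP. These results do not say how to find a certificate quickly, or how to read the answer from a diagram. Diagrammatic criteria usually test one given surface. Futer--Kalfagianni--Purcell \cite{FKP} and Futer \cite{Fu} proved that certain state surfaces are fibers precisely when a graph is a tree. Gir\~ao \cite{Gi} proved that the standard Seifert surface $S_L$ of a flat augmented link is a fiber precisely when a graph $G_B(L)$ is a tree. Gir\~ao--Nogueira--Salgueiro \cite{GNS} treated further states, and Gir\~ao--Purcell \cite{GP} characterized the state surfaces that are fibers by an algebraic condition. The whole norm has been described for some families, such as alternating links \cite{OS}, two-bridge links \cite{Ci1}, certain chain links \cite{BT} and certain three-component pretzel links \cite{Ci2}.

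In this paper we remove three restrictions from the main theorem of \cite{Gi}. The link need not be flat, the class is arbitrary, and no candidate surface is given in advance. We obtain a necessary and sufficient condition for fibering, again in terms of trees. We also obtain the Thurston norm of every class, fibered or not, and polynomial time algorithms for both questions.

Augmented links form a large family: every link exterior is a Dehn filling of one of them, and this has been used to bound the genus and to exclude exceptional fillings of highly twisted links \cite{FP}. The hyperbolic ones fiber virtually \cite{CDW}. Our results say which ones fiber, and in which classes, without passing to a cover.

\section{Augmented links, states and main results}\label{results}

An \textit{augmented link} is obtained from a link diagram by putting an unknotted \textit{crossing circle} around each twist region and removing the full twists, so that each region is left with one crossing or none \cite{Ad,Pu}. It is \textit{flat} if no such crossing remains. We do not require the twist regions to be maximal or the link to be hyperbolic. Throughout, $L$ is a non-split augmented link with $n\geq1$ crossing circles, indexed by the letter $v$. (The exterior of a split link is reducible and does not fiber.)

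Replace each twist region, together with its crossing circle, by an edge running along the region, called its \textit{axis}. The two strands leaving one end of the region meet the axis at a vertex $p_v$, and the other two at a vertex $q_v$. We get a trivalent graph $\Lambda\subset S^2$ with $2n$ vertices. Since $L$ is non-split, $\Lambda$ is connected and has $n+2$ faces. It has no bridge, since a bridge would be an axis whose crossing circle splits off. Hence the three faces at a vertex are distinct. A \textit{corner} is a pair $(p,F)$ with $p$ a vertex of the face $F$.

A \textit{marking} is a choice of one of the two strands through each crossing circle. We write $\lambda_v$ for the meridian of the other strand. At each of $p_v$ and $q_v$, the corner between the axis and the marked strand is called \textit{marked}.

\begin{definition}
A \textit{chord} is a pair of distinct corners of the same face. A \textit{framework} is a set $\Gamma$ of chords that forms a spanning tree on the corners of each face. We regard $\Gamma$ as a graph on the vertices of $\Lambda$. It has $d=5n-2$ edges.

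A \textit{state} $\sigma$ of $\Gamma$ consists of two spanning trees $T^+,T^-$ of this graph and a \textit{pointer} for each $v$, with every chord of $\Gamma$ used exactly once. A pointer for $v$ is a chord with a chosen end, which must be the marked corner at $p_v$ or the marked corner at $q_v$.
\end{definition}

Let $\phi\in H^1(M;\R)$. Let $x_F$ be the loop going down through the face $F$ and up through the unbounded face, and put $h_F=\phi(x_F)$. Let $\mu_v$ be the meridian of the crossing circle, directed through it from $p_v$ to $q_v$. If there is a crossing at $v$ and the marked strand passes under, put $c_v=\phi(\mu_v)+h_F-h_{F'}$, where $(p_v,F)$ and $(q_v,F')$ are the marked corners. Otherwise put $c_v=\phi(\mu_v)$. The \textit{weight} of a state is
$$w(\sigma)=\sum_{e\in T^-}h_{F(e)}+\sum_{v\,:\,\text{pointer at }p_v}c_v,$$
where $F(e)$ is the face of the chord $e$. These are our results.

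\begin{thm}\label{main}
Let $\phi\in H^1(M;\Z)$, and choose a marking with $\phi(\lambda_v)\neq0$ for all $v$. Then $\phi$ is fibered if and only if some framework has exactly one state of least weight. If there is no such marking and $n\geq2$, then $\phi$ is not fibered.
\end{thm}

For the class given by an orientation of $L$, any marking will do. The weights also determine the Thurston norm.

\begin{thm}\label{norm}
For any marking, every framework has a state, and every $\phi\in H^1(M;\R)$ has Thurston norm
$$\|\phi\|=\min_\Gamma\max_\sigma w(\sigma)-\max_\Gamma\min_\sigma w(\sigma)-\sum_v|\phi(\lambda_v)|.$$
\end{thm}

Here $\Gamma$ runs over the frameworks and $\sigma$ over the states of $\Gamma$. There is no need to list them.

\begin{thm}\label{poly}
Let $n\ge2$, and let $\phi\in H^1(M;\Z)$ have absolute value at most $C$ on every meridian. Then $\|\phi\|$ can be computed in time polynomial in $n$ and $\log C$, and whether $\phi$ is fibered can be decided in time polynomial in $n$ and $C$.
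\end{thm}

In particular, whether an oriented augmented link is fibered can be decided in time polynomial in $n$.

Suppose now that $L$ is flat. Color the faces so that the color changes across each strand and the unbounded face is white. The two faces beside an axis then have the same color. The graph $G_B(L)$ of \cite{Gi} has the white faces as vertices and an edge across each axis that lies between white faces.

\begin{thm}\label{flat}
Let $L$ be flat, and orient its planar components as the boundary of the black region. Let $\phi\in H^1(M;\Z)$ take the same value $\alpha\neq0$ on all their meridians. Then $\phi$ is fibered if and only if $G_B(L)$ is a tree and $\phi(\mu_v)\neq0$ for all $v$. In that case
$$\|\phi\|=(n-1)|\alpha|+\sum_v|\phi(\mu_v)|.$$
If $L$ has only one planar component, then $M$ fibers over the circle if and only if $G_B(L)$ is a tree.
\end{thm}

The criterion of \cite{Gi} is the case $\alpha=1$, $\phi(\mu_v)=\pm1$ (remark \ref{recover}). With more planar components, $L$ can have a fibered orientation although $G_B(L)$ is not a tree (example \ref{chain}).

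\begin{remark}
Several of our tools come from elsewhere. The decomposition of $M$ along crossing disks is standard \cite{Pu}. Like Kauffman's states \cite{Ka}, our states are terms in the expansion of a determinant. The propagation in section \ref{proof} is a periodic form of Stallings folding \cite{St2}, and folding was applied to individual surfaces in \cite{GP}. The exchange graph comes from weighted matroid intersection \cite[Chapter 41]{Sch}. The use of quotient graphs in lemma \ref{count} was suggested by the subgroup rigidity theorem of Jaikin-Zapirain \cite{Ja}, although we do not use that theorem.
\end{remark}

Section \ref{background} collects the results on $3$-manifolds that we quote. In section \ref{setup} we relate states to the homology of $M$ and put surfaces in a standard position. Theorem \ref{main} is proved in section \ref{proof}, theorem \ref{norm} in section \ref{sec_norm}, theorem \ref{poly} in section \ref{sec_poly} and theorem \ref{flat} in section \ref{sec_flat}.

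\section{Thurston norm and fibrations}\label{background}

The manifold $M$ is irreducible and has incompressible boundary. Write $\pi=\pi_1(M)$. For an integral class, $\|\phi\|$ is the minimum of $\sum_i\max(0,-\chi(\Sigma_i))$ over the surfaces dual to $\phi$, where the $\Sigma_i$ are the components. It extends to a seminorm on $H^1(M;\R)$. We will see that $M$ contains an incompressible pair of pants, so any fiber has negative Euler characteristic.

\begin{thm}[Thurston {\cite[\S3]{Th}}, Waldhausen {\cite[\S3]{Wa}}]\label{thurston}
Let $\phi$ be fibered.
\begin{itemize}
\item[(a)] The norm is linear on an open cone containing $\phi$.
\item[(b)] Let $S$ be a connected, oriented, incompressible surface, with nonempty boundary essential in $\partial M$, such that $\phi$ vanishes on $\pi_1(S)$. Then $S$ is a null-homologous annulus or is isotopic to a component of the fiber. Disjoint surfaces of the second kind are parallel.
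\end{itemize}
\end{thm}

The \textit{Novikov ring} $\mathcal N_\phi$ consists of the formal integer sums of elements of $\pi$ that have finitely many terms below each value of $\phi$.

\begin{thm}[Sikorav \cite{Si}, Bieri--Neumann--Strebel {\cite[Theorem E]{BNS}}]\label{novikov}
If $\phi\in H^1(M;\Z)$ is nonzero and $H_1(M;\mathcal N_\phi)=0$, then $\phi$ is fibered.
\end{thm}

\begin{thm}[Friedl--Vidussi {\cite[Theorem 1.2]{FV}}]\label{fv}
There is a representation $\rho:\pi\to U(k)$ with the following property. Let $\phi$ be integral with $\|\phi\|>0$, and let $H_i$ be the homology of $M$ with coefficients in $\C[t^{\pm1}]^k$, on which $\gamma\in\pi$ acts by $\rho(\gamma)t^{\phi(\gamma)}$. Then each $H_i$ is finite dimensional over $\C$, and
$$\dim H_1-\dim H_0-\dim H_2=k\|\phi\|.$$
\end{thm}

\section{Set up}\label{setup}

Each crossing circle bounds a twice punctured disk, which meets $M$ in a pair of pants $P_v$. Put $P=\bigcup P_v$, and call the components of $\partial P$ \textit{cuffs}. Cutting $M$ along $P$ leaves the exterior $H$ of $\Lambda$. Each vertex $p$ is surrounded by a pair of pants $P_p\subset\partial H$, and $M$ is recovered by gluing $P_{p_v}$ to $P_{q_v}$.

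The projection sphere meets $H$ in disks $D_F$, one for each face. They cut $H$ into an upper ball $B^+$ and a lower ball $B^-$. They meet $P_p$ in three \textit{seams}, one for each corner at $p$, which divide $P_p$ into two hexagons. The gluing map slides $P_{p_v}$ along the axis, and gives it a half turn if there is a crossing. In both cases it takes seams to seams, and the marked seam to the marked seam.

Take the base point in $B^+$. Let $g_v\in\pi$ be the loop that runs in $B^+$ to the marked seam of $P_{p_v}$, crosses $P_v$ there, and returns in $B^+$. It follows the marked strand through the crossing circle, so $\phi(g_v)=c_v$.

The handlebody $H$ retracts to the graph $\Theta$ dual to the disks $D_F$, which has two vertices $a\in B^+$, $b\in B^-$ and edges $e_F$. Let $\Theta_v\subset P_v$ be the graph dual to the seams, and $\Theta_p\subset P_p$ its copies. The vertices of these graphs are called \textit{centers}. One edge of $\Theta_v$ is marked. The other two form a circle parallel to the cuff on the unmarked strand, and we take this circle to be $\lambda_v$. Put $\lambda=\bigcup\lambda_v$. Since the faces at $p$ are distinct, $\Theta_p$ embeds in $\Theta$. Thus $P$ is incompressible.

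\subsection*{A matrix}
Let $U$ be the group of integer combinations of corners whose coefficients add up to zero in each face. After ordering its ends, a chord is an element $\kappa-\kappa'$ of $U$. The frameworks are the sets of $d$ independent chords, and each is a basis of $U$.

Introduce symbols $a_p,b_p,z_v$, and let $V$ be the free abelian group spanned by all $a_p-a_{p'}$, $b_p-b_{p'}$ and $z_v$. It also has rank $d$. Write $U_\Q,V_\Q$ for the rational spans. A chord joining $(p,F)$ to $(p',F)$ has two, three or four \textit{terms} $s$, each with a nonzero vector $[s]\in V$ and a label $\gamma_s\in\pi$:
\begin{center}
\begin{tabular}{lcc}
term & vector & label\\ \hline
upper & $a_p-a_{p'}$ & $1$\\
lower & $b_p-b_{p'}$ & $x_F$\\
a marked end at $p_v$ & $z_v$ & $g_v$\\
a marked end at $q_v$ & $z_v$ & $1$
\end{tabular}
\end{center}
Put $w(s)=\phi(\gamma_s)$. A state of $\Gamma$ is the same as a choice of one term from each chord of $\Gamma$ such that the vectors form a basis of $V_\Q$. They are then a basis of $V$, and $w(\sigma)=\sum_{s\in\sigma}w(s)$.

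\begin{lem}\label{matrix}
The chain complex of $(M,\lambda)$ over $\Z\pi$ is chain homotopy equivalent to a map $A:\Z\pi\otimes U\to\Z\pi\otimes V$, in degrees $2$ and $1$. On a chord $e$,
$$A(e)=\sum_{s\text{ a term of }e}\pm\gamma_s[s],$$
and the upper and lower terms have opposite signs.
\end{lem}

\begin{proof}
Up to homotopy, $M$ is $\Theta$ with the cylinders $\Theta_v\times[-1,1]$ attached along their ends, and $\lambda$ lies in the graphs $\Theta_v\times\{0\}$. Subdivide along these graphs. The cells outside $\lambda$ are the vertices $a,b$, the edges $e_F$, the marked edges $z_v$ of $\Theta_v\times\{0\}$, edges $a_p,b_p$ running from $a,b$ to $\lambda$, and one square for each corner $\kappa=(p,F)$. With suitable lifts,
$$\partial\kappa=e_F+x_Fb_p-a_p\pm\gamma z_v.$$
The last summand occurs only if $\kappa$ is marked, with $\gamma=g_v$ at $p_v$ and $\gamma=1$ at $q_v$. So $\partial$ restricts to a map $A$ as stated.

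The quotient by this subcomplex is free. It has one generator $F$ for each face in degree $2$, generators $e_F,\bar a,\bar b$ in degree $1$, and $a,b$ in degree $0$. Since $\partial F=e_F+x_F\bar b-\bar a$, $\partial\bar a=-a$ and $\partial\bar b=-b$, it is contractible.
\end{proof}

\subsection*{Surfaces}

\begin{lem}\label{position}
Every integral class $\phi$ is dual to a surface $\Sigma$ with $\chi(\Sigma)=-\|\phi\|$ such that:
\begin{itemize}
\item[(a)] $\partial\Sigma$ is essential in $\partial M$, and no component of $\Sigma$ is closed or null-homologous;
\item[(b)] the intersections of $\Sigma$ with any one cuff all have the same sign;
\item[(c)] $\Sigma\cap P$ consists of arcs parallel to seams.
\end{itemize}
\end{lem}

\begin{proof}
Start with a norm minimizing surface whose boundary on each torus consists of coherently oriented essential curves meeting the cuffs minimally. Then (b) holds. The ends of an arc of $\Sigma\cap P$ have opposite signs, so the arc joins different cuffs and is isotopic to a seam.

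Remove the circles of $\Sigma\cap P$ that are trivial in $P$ by surgery along innermost disks. Any other circle is parallel to a cuff, and that cuff meets no arc. Surgery along the annulus between the cuff and the nearest circle removes that circle and creates two boundary curves parallel to the cuff. These operations preserve the class and (b), and do not increase the complexity. Finally discard the null-homologous components. In a link exterior these include all closed ones. No component is a disk, so $\chi(\Sigma)=-\|\phi\|$.
\end{proof}

We call such a surface \textit{adapted}.

\begin{lem}\label{parity}
The function $\|\phi\|\bmod 2$ is additive on $H^1(M;\Z)$, and the class $[P_v]$ dual to $P_v$ has norm $1$.
\end{lem}

\begin{proof}
For an adapted surface, $\|\phi\|$ has the parity of the number of boundary curves. On a boundary torus this number is congruent to $q(y)$, where $y$ is the mod $2$ class of the curves, $q(0)=0$, and $q(y)=1$ otherwise. We have $q(y+y')=q(y)+q(y')+y\cdot y'$, and the boundaries of two surfaces in $M$ meet an even number of times. This gives additivity. Since $P_v$ has three essential boundary curves, $\|[P_v]\|$ is odd, and it is at most $1$.
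\end{proof}

\subsection*{Cyclic covers}
Let $\phi$ be integral with all $\phi(\lambda_v)\ne0$, and let $\Sigma$ be adapted to $\phi$ and transverse to the disks $D_F$. Let $\wt M$ be the associated cover, possibly disconnected, with deck group $\Z=\langle t\rangle$. Tildes denote preimages. The manifold $\wt H$ is a union of balls $B_j^\pm$, $j\in\Z$, and a disk $D_{F,i}$ joins $B_i^+$ to $B^-_{i+h_F}$. The graph $\wt\Theta_p$ has one center in each ball, and for each corner $(p,F)$ it has an edge $(p,F,i)$ crossing $D_{F,i}$. In $\wt M$ the marked edges $(p_v,F,j-c_v)$ and $(q_v,F',j)$ are identified. We call the result the \textit{$j$-th marked edge} of $\wt\Theta_v$.

There is a \textit{level} function $\ell:\wt M-\wt\Sigma\to\Z$ that increases by one across $\wt\Sigma$, and $\ell\circ t=\ell+1$. We write $X_{\geq j}$ for the closure of the part of $X$ where $\ell\ge j$, and define $X_{\le j}$ similarly. Lemma \ref{position} gives two facts.
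\begin{itemize}
\item[(L1)] $\wt P_v$ deformation retracts to $\wt\Theta_v$, preserving levels.
\item[(L2)] $\ell$ is monotone along each edge of $\wt\Theta_v$. The preimage of $\lambda_v$ consists of $|\phi(\lambda_v)|$ lines, which contain all centers of $\wt\Theta_v$. Along each line $\ell$ is monotone and unbounded in both directions.
\end{itemize}

\section{Proof of theorem \ref{main}}\label{proof}

\begin{mainagain}
Let $\phi\in H^1(M;\Z)$, and choose a marking with $\phi(\lambda_v)\neq0$ for all $v$. Then $\phi$ is fibered if and only if some framework has exactly one state of least weight. If there is no such marking and $n\geq2$, then $\phi$ is not fibered.
\end{mainagain}

We first restate the condition in two ways. Define subspaces $K_m(j)\subset V_\Q$, for $m\geq0$ and $j\in\Z$, as follows. Put $K_0(j)=V_\Q$ for $j\geq0$ and $K_0(j)=0$ for $j<0$. Say that a term $s$ is \textit{ready at $(m,i)$} if $[s']\in K_m(i+w(s'))$ for every other term $s'$ of its chord. Let $K_{m+1}(j)$ be spanned by $K_m(j)$ and the vectors of all terms $s$, of all chords, that are ready at $(m,j-w(s))$. These spaces increase with $m$ and with $j$, and for fixed $m$ they vanish for $j\ll0$. We say that $\phi$ \textit{propagates} if $K_R(-1)=V_\Q$ for some $R$.

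A \textit{selection} is a set $\sigma$ of terms, from distinct chords, whose vectors form a basis of $V$. Its \textit{exchange graph} has vertex set $\sigma$. Whenever $s\in\sigma$, $s'$ is another term of the same chord, and $r\in\sigma$ occurs in the expansion of $[s']$ in this basis, there is an arc $s\to r$ of length $w(s')-w(s)$. The selection is \textit{positive} if every directed cycle, loops included, has positive length.

\begin{lem}\label{equiv}
For an integral class $\phi$ the following are equivalent:
\begin{enumerate}
\item $\phi$ propagates;
\item there is a positive selection;
\item some framework has exactly one state of least weight.
\end{enumerate}
If they hold, then $A$ is invertible over $\mathcal N_\phi$, and one can take $R=d(2d\omega+2)$, where $\omega=\max_s|w(s)|$.
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $i_m(s)$ be the least $i$ such that $s$ is ready at $(m,i)$, and put
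$$\nu(s)=w(s)+\min_{0\leq m<R}\bigl(i_m(s)+m/R\bigr).$$
We claim that, for distinct terms $s,s'$ of a chord, $[s']$ lies in the span of the vectors $[r]$ with
\begin{equation}\label{pot}
\nu(r)<\nu(s)+w(s')-w(s).
\end{equation}
Let $m$ attain the minimum for $s$, and put $j=i_m(s)+w(s')$. Then $[s']\in K_m(j)$, and the right side of (\ref{pot}) is $j+m/R$. If $j<0$, then $m\geq1$ and $K_m(j)$ is spanned by vectors $[r]$ with $i_{m-1}(r)+w(r)\leq j$. These have $\nu(r)\le j+(m-1)/R$. If $j\geq0$, we use that $V_\Q=K_R(-1)$ is spanned, for the same reason, by vectors with $\nu(r)\leq-1/R$. The claim follows.

Choose a basis $\sigma$ greedily among all terms, in order of increasing $\nu$. Then (\ref{pot}) holds for each $r\in\sigma$ that occurs in $[s']$. If two terms $s,s'$ of one chord were in $\sigma$, we would have $\nu(s')-w(s')<\nu(s)-w(s)$ and also the opposite inequality. So $\sigma$ is a selection. An arc $s\to r$ has length greater than $\nu(r)-\nu(s)$, so $\sigma$ is positive.

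$(2)\Rightarrow(1)$. Let $\sigma$ be positive. A walk with $m$ arcs splits into a path with fewer than $d$ arcs and cycles with at most $d$ arcs each. Its length is therefore at least
\begin{equation}\label{walk}
(m-d)/d-2d\omega.
\end{equation}
By induction on $m$, if every walk with $m$ arcs from $s$ has length at least $-j$, then $[s]\in K_m(j)$. For $m=d(2d\omega+2)$ the number (\ref{walk}) is $1$, so $K_m(-1)=V_\Q$.

$(2)\Rightarrow(3)$. Write the values of $A$ on the chords of a positive selection $\sigma$ in the basis $\sigma$. We get a matrix $D(I+N)$, where $D$ is diagonal with entries $\pm\gamma_s$. The entry $N_{sr}$ is a combination of elements $\gamma_s^{-1}\gamma_{s'}$, whose values under $\phi$ are the lengths of the arcs $s\to r$. By (\ref{walk}), the series $\sum(-N)^m$ converges over $\mathcal N_\phi$, so the matrix is invertible. Hence the $d$ chords of $\sigma$ are independent in $U$ and form a framework $\Gamma$. So $\sigma$ is a state of $\Gamma$, and $A$ is invertible over $\mathcal N_\phi$.

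Another state $\sigma'$ of $\Gamma$ replaces each term $s$ in a nonempty set $S\subset\sigma$ by a term $s'$. The matrix of coefficients of $[r]$ in $[s']$, for $s,r\in S$, is nonsingular. A nonzero term of its determinant gives disjoint cycles covering $S$, of total length $w(\sigma')-w(\sigma)$. This number is therefore positive.

$(3)\Rightarrow(2)$. Let $\sigma$ be the unique lightest state of $\Gamma$. Suppose that its exchange graph has a cycle $Z$ of length $l\leq0$, and take one with the fewest arcs. Let $S$ be its vertex set, and let $s'$ be the term used by the arc of $Z$ leaving $s$. The determinant of the matrix of coefficients of $[r]$ in $[s']$, for $s,r\in S$, has a nonzero term given by $Z$.

A second nonzero term would give another family $Z'$ of cycles covering $S$, also of total length $l$. An arc of $Z'-Z$ followed by part of $Z$ is a cycle with fewer than $|S|$ arcs. The remaining arcs of $Z$ and $Z'$, counted with multiplicity, split into cycles, at most one of which has $|S|$ arcs. Such a cycle has length $l$, and the shorter cycles have positive length. Hence $2l>l$, a contradiction. So the determinant is nonzero, and replacing each $s\in S$ by $s'$ gives a second state, of weight $w(\sigma)+l\leq w(\sigma)$. This is impossible, so $\sigma$ is positive.
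\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose that (3) holds. By lemmas \ref{matrix} and \ref{equiv}, $H_*(M,\lambda;\mathcal N_\phi)=0$. Each $\lambda_v-1$ is a unit of $\mathcal N_\phi$, so $H_*(\lambda;\mathcal N_\phi)=0$. Thus $H_1(M;\mathcal N_\phi)=0$, and $\phi$ is fibered by theorem \ref{novikov}.

If there is no marking as in the statement, then $\phi$ vanishes on some $\pi_1(P_v)$. If $\phi$ were fibered, $P_v$ would be a component of the fiber by theorem \ref{thurston}(b), and would meet every boundary torus. This is false when $n\geq2$.

Now let $\phi$ be fibered, with all $\phi(\lambda_v)\ne0$. Condition (3) is unchanged when $\phi$ is multiplied by a positive integer. So it is enough to show that a positive multiple of $\phi$ propagates.

\begin{step}\textit{Subtract the crossing disks.}\end{step}
By theorem \ref{thurston}(a), the norm agrees with a linear function $\xi$ on an open cone around $\phi$. For large $N$ we have $\xi([P_v])=\|N\phi+[P_v]\|-\|N\phi\|$, which is $\pm1$ by lemma \ref{parity}. Co-orient each $P_v$ so that this number is $1$. After replacing $\phi$ by a large multiple, the class $\phi'=\phi-[P]$ has norm $\|\phi\|-n$. It agrees with $\phi$ on $\pi_1(H)$, and in particular on each $x_F$ and $\lambda_v$.

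Let $\Sigma$ be adapted to $\phi'$. For the rest of the proof, covers and levels are those of $\phi'$ and $\Sigma$, while weights, the numbers $c_v$ and the spaces $K_m(j)$ are those of $\phi$. Let $O\subset\partial H$ be the union of the pants $P_p$ whose co-orientation points out of $H$.

\begin{step}\label{product}\textit{$\wt H_{\geq j}$ deformation retracts to $\wt H_{\geq j+1}\cup\wt O_{\geq j}$.}\end{step}
Let $S$ be the oriented sum of $\Sigma$ and $P$. It is dual to $\phi$, and $\chi(S)=-\|\phi\|$. On a boundary torus where $\partial\Sigma$ crosses the cuffs, all curves of $\partial S$ cross the slope of the cuffs in the same direction. On the other tori, $\partial S$ consists of curves of $\partial\Sigma$ and $\partial P$. So $\partial S$ is essential.

Every $P_v$ meets $\Sigma$, and only in arcs. Hence a component of $S$ is either a component of $\Sigma$ or has boundary on a torus of the first kind. In both cases it has boundary, is not a disk and is not null-homologous. Thus $S$ is norm minimizing and incompressible. By theorem \ref{thurston}(b) it consists of parallel components of the fiber, which are coherently oriented because $S$ is norm minimizing. So $M$ cut along $S$ is a product.

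Each arc of $\Sigma\cap P$ gives a product disk in this product, spanning the gap left by the oriented sum. Cutting along these disks gives $H$ cut along $\Sigma$. A product cut along product disks is again a product \cite[Lemma 2.2]{Ga}. It retracts to the parts of $\Sigma$ and $P$ in its boundary whose co-orientation points outwards. Lifting to level $j$ proves the assertion.

\begin{step}\textit{Build a cover of $\wt H$ from the propagation.}\end{step}
Put $K(j)=\bigcup_mK_m(j)$. Call the centers of $\wt\Theta_p$ and $\wt\Theta_{p'}$ in $B^+_j$ \textit{equivalent} if $a_p-a_{p'}\in K(j)$, and those in $B_j^-$ equivalent if $b_p-b_{p'}\in K(j)$. Call every unmarked edge \textit{present}. Call a marked edge $(p_v,F,i)$ present if $z_v\in K(i+c_v)$, and a marked edge $(q_v,F',i)$ present if $z_v\in K(i)$. The propagation rule gives two facts about a pair of edges crossing the same disk $D_{F,i}$.
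\begin{itemize}
\item[(R1)] If both are present and their centers are equivalent at one end, then their centers are equivalent at the other end.
\item[(R2)] If one is present and their centers are equivalent at both ends, then the other is present.
\end{itemize}

Form a graph $Y$ from the centers and the present edges. Identify equivalent centers, and identify edges that cross the same disk and have equivalent ends. By (R1) the map $Y\to\wt\Theta$ is an immersion. Attach trees to $Y$ to make it a covering, and let $H^*\to\wt H$ be the corresponding covering. Each center has a \textit{preferred lift} to $H^*$, in the ball given by its class. An edge added to $Y$ never joins two vertices of $Y$. So by (R2), an edge of $\wt\Theta_p$ is present if and only if it has a lift joining the preferred lifts of its ends.

\begin{step}\textit{Construct sections of this cover.}\end{step}
Call a section of $H^*$ over $\wt H_{\geq j}$ \textit{good} if it sends each center to its preferred lift. A good section exists for large $j$, since there $Y\to\wt\Theta$ is an isomorphism. Suppose we have one over $\wt H_{\geq j+1}$. Then all edges contained in $\wt H_{\geq j+1}$ are present.

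Let $f$ be a marked edge contained in $\wt O_{\geq j}$, and let $f'$ be the edge identified with it in $\wt M$. Then $tf'$ lies in $\wt H_{\geq j+1}$, so it is present. If $f=(p_v,F,i)$, then $\phi'(g_v)=c_v-1$ and $tf'=(q_v,F',i+c_v)$. If $f=(q_v,F',i)$, then $\phi'(g_v)=c_v+1$ and $tf'=(p_v,F,i-c_v)$. In both cases the conditions for $f$ and $tf'$ to be present are the same. Hence all edges contained in $\wt O_{\geq j}$ are present.

By (L1) and (L2), the preferred lifts now extend to a section over $\wt O_{\geq j}$. It agrees with the given section over $\wt O_{\geq j+1}$, since each component of that set contains a center. By step \ref{product}, the union of the two sections extends over $\wt H_{\geq j}$. By (L2), each center in $\wt H_{\geq j}$ is joined within $\wt H_{\geq j}$ to a center in $\wt H_{\geq j+1}$ by unmarked edges. These edges are present, so the extended section is good.

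Thus good sections exist for all $j$. It follows that all edges are present. Since each ball is connected, it also follows that all centers in a ball are equivalent. Therefore $K(-1)=V_\Q$, and $\phi$ propagates.
\end{proof}

\section{The Thurston norm}\label{sec_norm}

Put $w_+(\phi)=\min_\Gamma\max_\sigma w(\sigma)$ and $w_-(\phi)=\max_\Gamma\min_\sigma w(\sigma)$, so that $w_+(\phi)=-w_-(-\phi)$. Put also $|\phi|_\lambda=\sum_v|\phi(\lambda_v)|$. In this notation we have to prove

\begin{normagain}
Every framework has a state, and $\|\phi\|+|\phi|_\lambda=w_+(\phi)-w_-(\phi)$.
\end{normagain}

Call $\phi$ \textit{regular} if it is integral, $\|\phi\|>0$ and all $\phi(\lambda_v)\neq0$. Fix a class $\eta$ equal to one $[P_v]$ plus twice the class of an orientation of $L$. If $\phi$ is integral and $N\geq4$ is even, then $N\phi+\eta$ is regular, because $\eta(\lambda_v)=\pm2$ and the norm is odd by lemma \ref{parity}. Both sides of the formula are continuous and positively homogeneous. So we may assume that $\phi$ is regular.

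Let $A^\rho$ be the $kd\times kd$ matrix obtained from $A$ by the substitution of theorem \ref{fv}. Up to sign, its determinant does not depend on the bases of $U$ and $V$. Let $\deg_+$ and $\deg_-$ be the highest and lowest exponents of $t$ in this determinant.

\begin{lem}\label{upper}
We have $\det A^\rho\neq0$ and $\deg_+-\deg_-=k(\|\phi\|+|\phi|_\lambda)$. Every framework has a state, and
$$kw_-(\phi)\leq\deg_-,\qquad \deg_+\leq kw_+(\phi).$$
If $\sigma$ is the unique lightest (heaviest) state of some framework, then $\deg_-$ (respectively $\deg_+$) equals $kw(\sigma)$.
\end{lem}

\begin{proof}
With the twisted coefficients, $H_1(\lambda)=0$ and $\dim H_0(\lambda)=k|\phi|_\lambda$. By theorem \ref{fv}, lemma \ref{matrix} and the exact sequence of $(M,\lambda)$, the map $A^\rho$ is injective and its cokernel has dimension $k(\|\phi\|+|\phi|_\lambda)$. This dimension is $\deg_+-\deg_-$.

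Use a framework $\Gamma$ as the basis of $U$. Each chord gives $k$ rows, and each of these is a sum over the terms $s$ of the chord of vectors in $t^{w(s)}\,\C^k\otimes[s]$. Expand the determinant multilinearly. Consider a nonzero summand, in which $y_s$ rows use the term $s$. Its exponent is $\sum y_sw(s)$. The numbers $y_s$ add up to $k$ on each chord, and for each set $S$ of terms
$$\sum_{s\in S}y_s\leq k\cdot\operatorname{rank}\{[s]:s\in S\}.$$
So $y/k$ lies in the base polytopes of two matroids: the partition matroid given by the chords, and the linear matroid given by the vectors. By Edmonds' theorem \cite{Ed}, the intersection of two base polytopes is the convex hull of the common bases. Here the common bases are the states of $\Gamma$. Hence states exist, and the exponent lies between $k\min_\sigma w(\sigma)$ and $k\max_\sigma w(\sigma)$.

If $\sigma$ is a unique extreme state, then the only nonzero summand with exponent $kw(\sigma)$ is the one in which all rows use $\sigma$. Its coefficient is $\pm\prod_{s\in\sigma}\det\rho(\gamma_s)\neq0$.
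\end{proof}

For the opposite inequality we must find good frameworks. A \textit{filtration} is an increasing family of subspaces $K(j)\subset V_\Q$, equal to $0$ for $j\ll0$ and to $V_\Q$ for $j\gg0$. Let $J(i)\subset U_\Q$ be spanned by the chords all of whose terms satisfy $[s]\in K(i+w(s))$, and put
$$\delta_\phi(K)=\sum_{j\in\Z}\bigl(\dim J(j)-\dim K(j)\bigr).$$
Only finitely many summands are nonzero.

\begin{lem}\label{filtration}
For every filtration, $w_-(\phi)\geq\delta_\phi(K)$.
\end{lem}

\begin{proof}
Put $\operatorname{vol}K=\sum_j j\dim\bigl(K(j)/K(j-1)\bigr)$, and similarly for $J$. Summation by parts gives $\delta_\phi(K)=\operatorname{vol}K-\operatorname{vol}J$. For a chord $e$, let $u(e)$ be the least $i$ such that $[s]\in K(i+w(s))$ for all its terms. Choose a framework $\Gamma$ greedily, in order of increasing $u$. Then $\operatorname{vol}J=\sum_{e\in\Gamma}u(e)$. A state $\sigma$ of $\Gamma$ gives a basis of $V_\Q$ in which the vector of the term $s$ of $e$ lies in $K(u(e)+w(s))$. Hence $\operatorname{vol}K\leq\operatorname{vol}J+w(\sigma)$.
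\end{proof}

\begin{lem}\label{count}
There are filtrations $K,K'$ with
$$\delta_\phi(K)+\delta_{-\phi}(K')\geq-\|\phi\|-|\phi|_\lambda.$$
\end{lem}

\begin{proof}
Let $\Sigma$ be adapted to $\phi$. For a region $X\subset\wt M$, let $K_X(j)$ be spanned by
\begin{itemize}
\item the $a_p-a_{p'}$ such that the centers of $\wt\Theta_p$ and $\wt\Theta_{p'}$ in $B_j^+$ lie in the same component of $B_j^+\cap X$;
\item the $b_p-b_{p'}$ defined in the same way from $B^-_j$;
\item the $z_v$ such that the $j$-th marked edge of $\wt\Theta_v$ lies in $X$.
\end{itemize}
Define $J_X$ from $K_X$ as above. Take $K(j)=K_{\wt M_{\geq0}}(j)$ and $K'(j)=K_{\wt M_{\leq0}}(-j)$. Let $W=\wt M_{\geq0}\cap\wt M_{\leq N}$, with $N$ large. Each ball meets a bounded range of levels, so the two ends of $W$ contribute separately to the following sum:
$$\delta:=\sum_j\bigl(\dim J_W(j)-\dim K_W(j)\bigr)=\delta_\phi(K)+\delta_{-\phi}(K').$$
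The boundary of $W$ consists of two copies of $\Sigma$ together with annuli and tori. Hence $\chi(W)=\chi(\partial W)/2=-\|\phi\|$. Put $\chi_P=\chi(\wt P\cap W)$. Cutting $W$ along $\wt P$ gives
\begin{equation}\label{e1}
\chi(\wt H\cap W)=\chi_P-\|\phi\|.
\end{equation}

Let $E$ be the number of marked edges of the graphs $\wt\Theta_v$ that lie in $W$. By (L1) and (L2), $\chi_P=|\phi|_\lambda-E$. Let $G$ be the graph formed by the centers and edges of all the $\wt\Theta_p$ that lie in $W$. Each $P_v$ has two copies, so $\chi(G)=2\chi_P$.

Let $Z$ be the graph dual to the disks in $\wt H\cap W$. It has a vertex for each component of each $B_j^\pm\cap W$ and an edge for each component of each $D_{F,i}\cap W$. Let $Y$ be the image of $G$ in $Z$. In passing from $G$ to $Y$, the number of vertices drops by $\sum_j\dim K_W(j)-E$. If two edges $(p,F,i)$ and $(p',F,i)$ of $G$ have the same image, then the chord joining $(p,F)$ to $(p',F)$ lies in $J_W(i)$. So the number of edges drops by at most $\sum_i\dim J_W(i)$. Therefore
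\begin{equation}\label{e2}
\chi(Y)\leq2\chi_P+E+\delta=\chi_P+|\phi|_\lambda+\delta.
\end{equation}

By (\ref{e1}) and (\ref{e2}), it remains to show that $\chi(Y)\geq\chi(\wt H\cap W)$. Let $Q$ be a component of $\wt H\cap W$, and let $Y_Q\subset Z_Q$ be the corresponding parts of $Y$ and $Z$.

If $Q$ misses the pants, then $Y_Q$ is empty and $Q$ is a component of $W$. No component of $\Sigma$ has positive Euler characteristic, so $\chi(Q)=\chi(\partial Q)/2\leq0$.

If $Q$ meets the pants, then it contains a center, so $Y_Q$ is not empty. Since $\Sigma$ has no closed components, $H_3(\wt H,Q)=0$. Also $H_2(\wt H)=0$, so $H_2(Q)=0$. The dual graph $Z_Q$ is a retract of $Q$, and thus
$$\chi(Y_Q)\geq1-b_1(Y_Q)\geq1-b_1(Z_Q)\geq1-b_1(Q)=\chi(Q).$$
Adding over all $Q$ completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{norm}]
Lemmas \ref{upper} and \ref{filtration} give
\begin{equation}\label{sandwich}
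\delta_\phi(K)\leq w_-(\phi)\leq\frac{\deg_-}{k},\qquad
\frac{\deg_+}{k}\leq w_+(\phi)\leq-\delta_{-\phi}(K').
\end{equation}
By lemma \ref{upper}, $(\deg_+-\deg_-)/k=\|\phi\|+|\phi|_\lambda$. By lemma \ref{count}, $-\delta_{-\phi}(K')-\delta_\phi(K)$ is at most this number. So all four inequalities are equalities.
\end{proof}

\section{Algorithms}\label{sec_poly}

We use the following result on degrees of Dieudonn\'e determinants.

\begin{thm}[Hirai--Ikeda {\cite[Theorem 1.2 and \S4]{HI}}]\label{hi}
Let $A_1,\dots,A_m$ be integer $d\times d$ matrices with integer costs $\omega_1,\dots,\omega_m$. Let $\Delta$ be the infimum of $-\deg\det X-\deg\det Y$ over all $X,Y\in GL_d(\Q(t))$ such that every entry of every $t^{\omega_l}XA_lY$ has degree at most $0$. Then $\Delta$ can be computed in time polynomial in the binary size of the data.
\end{thm}

\begin{proof}[Proof of theorem \ref{poly}]
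To decide fibering, choose a marking as in theorem \ref{main}, or conclude that $\phi$ is not fibered if there is none. We have $\omega=O(nC)$. By lemma \ref{equiv} it suffices to carry out $d(2d\omega+2)$ rounds of propagation. There are $O(n^2)$ terms, and a round consists of updating the numbers $i_m(s)$ by linear algebra in $V_\Q$. This takes time polynomial in $n$ and $C$.

For the norm, suppose first that $\phi$ is regular. Collect the terms of $A$ as
$$A=A_0+\sum_Fx_FA_F+\sum_vg_vA_v.$$
The matrices $A_0,A_F,A_v$ are integral. Give them the costs $0,h_F,c_v$. We claim that $\Delta=w_+(\phi)$.

If $X,Y$ are as in theorem \ref{hi}, the entries of $(X\otimes I_k)A^\rho(Y\otimes I_k)$ have degree at most $0$. Hence $\deg_+\leq k\Delta$. Conversely, take the framework and the numbers $u(e)$ from the proof of lemma \ref{filtration}, applied to $-\phi$ and $K'$. Take a basis of $V_\Q$ containing a basis of each $K'(j)$, and let $j(y)$ be the least $j$ such that the basis vector $y$ lies in $K'(j)$. In these bases, if a matrix of cost $\omega_l$ has a nonzero $(e,y)$ entry, then $j(y)\leq u(e)-\omega_l$. So $X=\operatorname{diag}(t^{-u(e)})$ and $Y=\operatorname{diag}(t^{j(y)})$ are allowed, and $\Delta\leq-\delta_{-\phi}(K')$. The claim follows from the equalities in (\ref{sandwich}).

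Applying theorem \ref{hi} to $\phi$ and $-\phi$ therefore computes $\|\phi\|$. For an arbitrary integral class, compute $\|N\phi+\eta\|/N$. This differs from the integer $\|\phi\|$ by at most $\|\eta\|/N$, and $\|\eta\|=O(n^2)$ by theorem \ref{norm}. So we recover $\|\phi\|$ by rounding, for a suitable even $N=O(n^2)$.
\end{proof}

\section{Flat augmented links}\label{sec_flat}

\begin{proof}[Proof of theorem \ref{flat}]
After changing the sign of $\phi$ if necessary, $h_F=0$ on white faces and $h_F=|\alpha|$ on black faces. Any marking has $|\phi(\lambda_v)|=|\alpha|$ and $c_v=\phi(\mu_v)$. The faces beside an axis have the same color, so $\phi$ vanishes on the longitude of each crossing circle. If some $c_v=0$, then $\phi$ vanishes on a boundary torus and is not fibered. Assume that all $c_v\ne0$.

Define $G_A$ in the same way as $G_B=G_B(L)$, using the black faces. Contracting the axes gives a $4$-valent graph whose two checkerboard graphs are dual, and $G_A,G_B$ consist of complementary sets of their edges. So $G_B$ is a tree if and only if $G_A$ and $G_B$ are both connected.

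\textbf{Case 1.} \textit{One of the two graphs is disconnected.} Let $X$ be the set of vertices of $\Lambda$ that lie on the faces in one of its components. This is a nonempty proper subset. Every chord from $X$ to its complement lies in a face of the other color, where $h_F$ has a constant value $h$. Substitute $t^{\phi(\gamma)}$ for each $\gamma\in\pi$ in $A$. Consider the linear function that sends $a_p$ to $t^h$ and $b_p$ to $1$ for $p\in X$, and all other symbols to $0$. It is nonzero on $V$ and vanishes on every $A(e)$. So $A$ is not invertible over $\Z((t))$, and hence not over $\mathcal N_\phi$. By lemma \ref{equiv} and theorem \ref{main}, $\phi$ is not fibered.

\textbf{Case 2.} \textit{Both graphs are connected.} The axes are disjoint, so there is a framework $\Gamma$ containing the two chords that join $p_v$ to $q_v$ beside each axis. One of them, $e_v$, has both ends marked, and the other, $e'_v$, has neither. After the $e_v$ are deleted, the white chords of $\Gamma$ still connect all $2n$ vertices, and so do the black chords. There are $4n-2$ chords left, so each color forms a spanning tree.

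Let $T^-$ be the white tree and $T^+$ the black tree, and let $e_v$ point at its lighter end. This state has weight $\sum\min(0,c_v)$, and no state is lighter. In any state of this weight, $T^-$ is white and each pointer is at the lighter of its two marked corners. The pointer for $v$ has the color of $e_v$. So exactly $2n-1$ white chords are not pointers. They make up $T^-$, and $T^+$ is black. If $e_v$ were not the pointer for $v$, the parallel chords $e_v,e'_v$ would lie in the same tree. Thus the lightest state is unique, and $\phi$ is fibered.

Exchanging the two trees and reversing the pointers gives, in the same way, the unique heaviest state. Its weight is $(2n-1)|\alpha|+\sum\max(0,c_v)$. Since $\phi$ is regular and $|\phi|_\lambda=n|\alpha|$, lemma \ref{upper} gives the stated norm.

Finally, suppose that $L$ has one planar component. Then $n\geq2$, since $L$ is non-split. A class that vanishes on the meridian of this component is not fibered, by theorem \ref{main}. Every other class is of the kind just considered.
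\end{proof}

\begin{remark}\label{recover}
The standard surface $S_L$ of \cite{Gi} is the black checkerboard surface of the diagram of $L$. Its class has $\alpha=1$ and $\phi(\mu_v)=\pm1$. So if $S_L$ is a fiber, $G_B(L)$ is a tree. Conversely, if $G_B(L)$ is a tree with $q$ edges, the diagram has $2(n-q)+q+(q+1)=2n+1$ white regions. Then $-\chi(S_L)=2n-1=\|\phi\|$, so $S_L$ is norm minimizing in a fibered class and is the fiber.
\end{remark}

\begin{example}\label{chain}
Let $L$ be the closed chain formed by two planar circles and two crossing circles. The graph $\Lambda$ has two white faces, with vertices $p_1,p_2$ and $q_1,q_2$, and two black faces $F,F'$ with all four vertices. The graph $G_B(L)$ has two vertices and no edges, so $S_L$ is not a fiber.

Mark the strands on $F$, and orient $L$ so that $h_F=1$, $h_{F'}=-1$, $c_1=1$ and $c_2=-1$. Let $\Gamma$ consist of the two white chords and the chords $p_1p_2$, $p_1q_1$, $p_2q_2$ in each of $F$ and $F'$. Every state has weight at least $-4$. Equality forces $T^-$ to consist of the chords in $F'$ and the pointers to be at $q_1$ and $p_2$. The first pointer must be $p_1q_1$. The second must be $p_1p_2$, since otherwise $T^+$ would contain parallel chords. The three remaining chords do form a tree. So there is exactly one lightest state, and with this orientation $L$ is a fibered link.
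\end{example}

\end{document}
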